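\documentclass[oneside,10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{obse}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lnat}{\mathcal{L}_{\mathbb{N}}}
\newcommand{\lt}{\mathcal{L}_{\mathrm{T}}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\pat}{\mathsf{PAT}}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\ckf}{\mathsf{CKF}}
\newcommand{\ckfcs}{\mathsf{CKF}_{\mathsf{cs}}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\cdp}{\mathsf{CD}^{+}}
\newcommand{\base}{\mathsf{C}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Det}{\mathrm{Det}}
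\newcommand{\Th}[1]{\mathbb{T}_{#1}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\vphi}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dneg}{\dot{\neg}}
\newcommand{\dvee}{\mathbin{\dot{\vee}}}

\begin{document}

\title{Classical Determinate Truth with Gaps and Gluts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castaldo and Nicolai proved that, with determinateness suitably defined, the axioms of Fujimoto and Halbach's theory $\cdp$ are equivalent to the classical closure of Kripke--Feferman truth, provided that the latter is assumed to be consistent or assumed to be complete. They asked whether the proviso can be dropped. We show that it can. For a suitable arithmetical term $d(x)$, the definition $\D x:\lra \T d(x)\land\neg\F d(x)$ makes $\cdp$ identical to the unrestricted classical closure $\ckf$, and sound for all fixed points, including those with both gaps and gluts. The proof defines a consistent fixed point uniformly inside an arbitrary one, and so also shows that $\kf$ truth-defines $\kf+\mathsf{Cons}$. The identity extends to all finite extensions of a theory requiring only that the strict inner truths be closed under the Strong Kleene rules. We also prove that one literal does not suffice for the definition, and that no definition sound for all fixed points agrees with Castaldo and Nicolai's on the consistent ones.
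\end{abstract}

\maketitle

\section{Determinateness among Gaps and Gluts}

\noindent A classical theory of type-free truth must give up some instances of the $\T$-schema, and it should say which ones it keeps. This paper is about when that can be said in terms of truth alone.

\subsection{Defined determinateness}

In the theories $\cd$ and $\cdp$ of Fujimoto and Halbach \cite{FH}, truth commutes with all connectives and quantifiers. Disquotation is confined to the sentences falling under a second, primitive predicate $\D$ of determinateness.

Castaldo and Nicolai \cite{CN} showed that the second primitive can be avoided. Take a fixed point $X$ in the sense of Kripke \cite{Kri}, and interpret $\T$ by the set $\Th{X}$ of sentences classically satisfied in $(\nat,X)$. In this \emph{classical closure} of $X$, the formula $\T\T x$ defines $X$, which we call the \emph{inner} truth set. If $X$ is consistent, then $\T\T x\vee\T\F x$ obeys all the axioms for $\D$. Their main theorem says that $\cdp$, with $\D$ so defined, is the same theory as $\ckfcs$, a direct axiomatization of the classical closures of consistent fixed points. They prove a dual theorem for complete fixed points. A third definition covers the fixed points that are either consistent or complete.

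\subsection{The mixed case}

The Kripke--Feferman axioms \cite{Fef} also allow \emph{mixed} fixed points, in which some sentences are both true and false while others are neither. The conjunction of a glut and a gap is false and not true. It therefore has a classical value that it does not inherit from either conjunct, whereas the axioms for $\D$ require determinateness to be inherited. For this reason all three definitions fail in every mixed fixed point \cite[\S6.3]{CN}.

Let $\ckf$ be $\ckfcs$ without its consistency axiom. Questions (i) and (ii) of \cite[\S8]{CN} ask whether some definition of $\D$ makes $\cdp$ identical to $\ckf$, and whether such a definition is sound for the mixed models. We answer both positively.

\subsection{From values to stages}

We replace the value of a sentence by the stage at which it receives that value. An arbitrary fixed point does not come with stages. It does, however, evaluate self-referential sentences of the form `$y$ is reached no later than $z$'. We keep the sentences below which these evaluations are classical and coherent, and show that they form a consistent fixed point.

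Comparing stages by a positive recursion is a classical technique \cite[Ch.~2]{Mos}. The closest earlier use of it is due to Sato \cite{Sato}, who applied it to fixed points not assumed to be least and recovered least ones over set theory; see \cite{Fuj18} for the consequences for theories of truth. That argument relies on well-foundedness being first-order expressible, which it is not in arithmetic. Our stages may be ill-founded, like those in Avigad's construction of fixed points from pseudo-hierarchies \cite{Avi}. Two further things are needed here. The construction has to work without any well-foundedness assumption. Also, because of the axiom $\D\D t\lra\D t^\circ$, the resulting fixed point must contain the very sentences that certify membership in it.

\subsection{Summary of the Main Results}

Write $\cdp[\delta]$ for $\cdp$ with $\D$ defined by the formula $\delta$, and similarly for $\cd$.
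\begin{enumerate}[label=(\alph*)]
\item Every consistent set closed under the Strong Kleene rules contains a consistent fixed point that is uniformly first-order definable from it (Thm.~\ref{thm:core}, Lemma~\ref{lem:gamma}). Hence $\kf$ truth-defines $\kf+\mathsf{Cons}$ (Cor.~\ref{cor:kf}).
\item There is a term $d(x)$ such that $\cd[\delta]=\cdp[\delta]=\ckf$ for $\delta(x):=\T d(x)\land\neg\F d(x)$. This theory is $\nat$-categorical for the classical closures of arbitrary fixed points (Thm.~\ref{thm:main}, Cor.~\ref{cor:ckf}).
\item The Kripke--Feferman axioms can be weakened to a closure condition on the strict inner truths. Every finite extension of the weaker theory has the form $\cdp[\delta]$ (Thm.~\ref{thm:general}).
\item A definition that is sound for all fixed points cannot agree with $\T\T x\vee\T\F x$ on all the consistent ones, and it cannot always define the grounded sentences (Thm.~\ref{thm:limits}). The two literals in (b) cannot be reduced to one (Prop.~\ref{prop:two}).
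\end{enumerate}
A short observation in the last section settles questions (v)--(vii) of \cite{CN} as well.

\subsection{Technical Preliminaries}

The arithmetical language $\lnat$ has finitely many function symbols for elementary syntactic operations. We take these to include numerals, substitution, and the formation of compound formulae. Adding $\T$ gives $\lt$, and $\pat$ is $\pa$ with induction for $\lt$. The primitive logical symbols are $\neg,\land,\forall$; we read $A\vee B$ as $\neg(\neg A\land\neg B)$ and $A\ra B$ as $\neg A\vee B$. Expressions are identified with their codes. Operations on codes are dotted where confusion is possible, and the coding is such that $\dneg$ and $\dot\land$ return sentences only when applied to sentences. The value of a closed term $t$ is $t^\circ$, and $\F x$ is $\T\dneg x$.

For a formula $A(\vec x)$, let $[A(\vec x)]$ be the term computing from $\vec x$ the code of the sentence with the numerals of $\vec x$ substituted. Thus $\T\T x$ is $\T[\T x]$ and $\T\F x$ is $\T[\F x]$. With substitution available, diagonalization yields formulae containing terms for their own instances. In particular, we fix a closed term $l$ denoting the liar sentence $\lambda:=\neg\T l$.

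We establish provability through the completeness theorem, so $M$ is an arbitrary model of $\pa$. The letters $\vphi,\psi$ range over the set $\Sent$ of $\lt$-sentences of $M$, and $s,t$ over its closed terms. The letters $A,B,E$ stand for standard formulae, possibly with parameters from $M$.

\begin{dfn}
For $W\subseteq M$, the set $\K(W)$ consists of the sentences
\begin{itemize}
\item $s=t$ with $s^\circ=t^\circ$, and $\neg\,s=t$ with $s^\circ\neq t^\circ$;
\item $\T t$ with $t^\circ\in\Sent$ and $t^\circ\in W$, and $\neg\T t$ with $t^\circ\in\Sent$ and $\neg t^\circ\in W$;
\item $\neg\neg\vphi$ with $\vphi\in W$;
\item $\vphi\land\psi$ with $\vphi,\psi\in W$, and $\neg(\vphi\land\psi)$ with $\neg\vphi\in W$ or $\neg\psi\in W$;
\item $\forall v\vphi$ with $\vphi(t)\in W$ for all $t$, and $\neg\forall v\vphi$ with $\neg\vphi(t)\in W$ for some $t$.
\end{itemize}
A set $W\subseteq\Sent$ is \emph{closed} if $\K(W)\subseteq W$, a \emph{fixed point} if $\K(W)=W$, and \emph{consistent} if it contains no pair $\vphi,\neg\vphi$. We put $\Det(W):=\{\vphi: \vphi\in W\text{ or }\neg\vphi\in W\}$. A set $U$ \emph{respects} $W$ if $W\subseteq U$, and $\vphi\notin U$ whenever $\neg\vphi\in W$.
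\end{dfn}

The relation $y\in\K(R)$ is expressed by a formula $\K(R,y)$ of $\lnat\cup\{R\}$ in which $R$ occurs only positively.

For $W\subseteq\Sent$, we write $W\Vdash A$ for Strong Kleene satisfaction and say that $W$ \emph{forces} $A$. Arithmetical literals are evaluated in $M$. The formula $\T u$ is forced iff the value of $u$ is in $W$, and $\neg\T u$ is forced iff the negation of that value is in $W$. The remaining clauses parallel those of $\K$, with quantifiers ranging over $M$. The following facts are standard. Each is proved by external induction, treating a formula and its negation together.

\begin{lemma}\label{lem:force}
Let $W\subseteq\Sent$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W\Vdash A$, then every larger set of sentences forces $A$, and $(M,U)\vDash A$ for every $U$ respecting $W$. In particular, a consistent $W$ does not force both $A$ and $\neg A$.
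\item If $W$ is closed and $W\Vdash A(\vec s^{\,\circ})$, then $A(\vec s)\in\K(W)\subseteq W$. If $W$ is a fixed point, then $W\Vdash A(\vec s^{\,\circ})$ iff $A(\vec s)\in W$.
\item Let $B(R)$ be an $R$-positive formula of $\lnat\cup\{R\}$, and let $B(E)$ result from putting $E(w)$ for $R(w)$. Then $W\Vdash B(E)$ iff $B$ holds of $\{w: W\Vdash E(w)\}$, and $W\Vdash\neg B(E)$ iff $B$ fails of $\{w:W\nVdash\neg E(w)\}$.
\end{enumerate}
\end{lemma}

By (ii), a closed set contains $\lambda$ iff it contains $\neg\lambda$. So \emph{a consistent closed set neither contains nor forces either of $\lambda$ and $\neg\lambda$}.

\section{$\cdp$ and $\ckf$}

We separate the compositional part of $\cdp$ from the part concerning $\D$. The labels are those of \cite{CN}.

\begin{dfn}
The theory $\base$ extends $\pat$ by the universal closures of
\begin{align*}
\tag{T1}&\T(s=t)\lra s^\circ=t^\circ\\
\tag{T4}&\T\neg\vphi\lra\neg\T\vphi\\
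\tag{T5}&\T(\vphi\land\psi)\lra\T\vphi\land\T\psi\\
\tag{T6}&\T\forall v\vphi\lra\forall t\,\T\vphi(t)\\
\tag{R1}&s^\circ=t^\circ\ra(\T\vphi(s)\lra\T\vphi(t)).
\end{align*}
For an $\lt$-formula $\delta(x)$, the theory $\cdp[\delta]$ extends $\base$ by the following axioms, where $\D$ stands for $\delta$ both when used and when mentioned:
\begin{align*}
\tag{T2$^+$}&\D t^\circ\lra\T\D t\\
\tag{T3}&\D t^\circ\ra(\T\T t\lra\T t^\circ)\\
\tag{D1}&\D(s=t)\\
\tag{D2}&\D\T t\lra\D t^\circ\\
\tag{D3}&\D\D t\lra\D t^\circ\\
\tag{D4}&\D\neg\vphi\lra\D\vphi\\
\tag{D5}&\D(\vphi\land\psi)\lra(\D\vphi\land\D\psi)\vee(\D\vphi\land\F\vphi)\vee(\D\psi\land\F\psi)\\
\tag{D6}&\D\forall v\vphi\lra\forall t\,\D\vphi(t)\vee\exists t\,(\D\vphi(t)\land\F\vphi(t))\\
\tag{R2}&s^\circ=t^\circ\ra(\D\vphi(s)\lra\D\vphi(t)).
\end{align*}
In $\cd[\delta]$, axiom T2$^+$ is weakened to its left-to-right direction T2.
\end{dfn}

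The \emph{inner set} of a model $(M,S)$ of $\base$ is $X:=\{x:[\T x]\in S\}$. It is definable in $(M,S)$, so $(M,X)\vDash\pat$.

\begin{lemma}\label{lem:comm}
Let $(M,S)\vDash\base$ have inner set $X$. Then $\T t\in S$ iff $t^\circ\in X$, and $A(\vec s)\in S$ iff $(M,X)\vDash A(\vec s^{\,\circ})$. If $\delta$ satisfies \textup{T3} in $(M,S)$, then $(M,S)\nvDash\delta(l)$.
\end{lemma}
\begin{proof}
The first claim is an instance of R1. The second follows by external induction, using T1 and T4--T6. It gives $\lambda\in S$ iff $\lambda\notin X$, while T3 says that $S$ and $X$ agree wherever $\delta$ holds.
\end{proof}

Presentations of $\kf$ differ on truth ascriptions to non-sentences, and \cite{CN} uses two conventions. Our results cover both.

\begin{dfn}
A sentence is \emph{improper} if it is $\T t$ or $\neg\T t$ with $t^\circ\notin\Sent$, and \emph{proper} otherwise. A set $X\subseteq M$ is \emph{Kripkean} if $X$ and $\K(X)$ contain the same proper sentences. Let $\kappa_0$ be the $\lt$-sentence saying that $\T$ is Kripkean, and put
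\begin{align*}
\kappa_1&:=\kappa_0\land\forall t(\T\T t\lra\T t^\circ)\land\forall t(\F\T t\lra\F t^\circ),\\
\kappa_2&:=\kappa_0\land\forall t(\T\T t\lra\T t^\circ)\land\forall t(\F\T t\lra\F t^\circ\vee\neg\Sent(t^\circ)).
\end{align*}
Then $\kf:=\pat+\kappa_2$ and $\ckf:=\base+\T\corn{\kappa_1}$.
\end{dfn}

The axioms T7--T15 of \cite{CN} are the clauses of $\kappa_1$ under one layer of truth. By Lemma~\ref{lem:comm}, our $\ckf$ is therefore the theory in their question.\footnote{We refer to the arXiv version of \cite{CN}, reading the last disjunct of T11 as $\T\F\psi$.} Fixed points of $\K$ satisfy $\kappa_1$. Fixed points of the operator in \cite[\S3]{CN}, which makes $\neg\T t$ true when $t^\circ\notin\Sent$, satisfy $\kappa_2$. The result to be improved is the following.

\begin{thm}[{\cite[\S4]{CN}}]\label{thm:CN}
Let $\ckfcs:=\ckf+\forall t(\T\T t\ra\T t^\circ)$. Then $\cdp[\T\T x\vee\T\F x]=\ckfcs$. This theory and $\cdp$ are mutually $\lnat$-interpretable, that is, by interpretations leaving arithmetic unchanged.
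\end{thm}

The verification of the axioms for $\D$ can be done once for all the definitions we shall consider.

\begin{lemma}\label{lem:verify}
Let $(M,S)\vDash\base$ have inner set $X$. Let $G$ be a fixed point respected by $X$, such that $(M,S,G)$ satisfies full induction. Then $S$ respects $G$. Suppose further that, for all $x\in M$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $x\in\Det(G)$, then $G\Vdash\delta(x)$;
\item if $\delta(x)$ holds in $(M,S)$ or in $(M,X)$, then $x\in\Det(G)$;
\item $G\nVdash\neg\delta(x)$.
\end{enumerate}
Then $(M,S)\vDash\cdp[\delta]$.
\end{lemma}
\begin{proof}
We show by induction in $M$ on the complexity of $\vphi$ that $\vphi\in G$ implies $\vphi\in S$, and that $\neg\vphi\in G$ implies $\vphi\notin S$. For $\T t$ this holds because $X$ respects $G$. The other cases follow from $G=\K(G)$, T1 and T4--T6. So $S$ respects $G$.

Put $D:=\Det(G)$. By (a), (b) and Lemma~\ref{lem:force}(i), $\delta$ defines $D$ in both $(M,S)$ and $(M,X)$, and $G\Vdash\delta(x)$ iff $x\in D$. Lemma~\ref{lem:comm} now gives T2$^+$. Both $S$ and $X$ respect $G$, so they agree on $D$, which is T3. By Lemma~\ref{lem:force}(ii) and (c), the sentence $\delta(t)$ is in $D$ iff $G\Vdash\delta(t^\circ)$ iff $t^\circ\in D$, which is D3.

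Axioms D1, D2 and D4 are immediate from $G=\K(G)$. Since $S$ respects $G$, the formula $\D\vphi\land\F\vphi$ holds iff $\neg\vphi\in G$. Hence each side of D5 says that $\vphi,\psi\in G$, or $\neg\vphi\in G$, or $\neg\psi\in G$. Likewise, each side of D6 says that all instances of $\vphi$ are in $G$, or the negation of some instance is.

Finally, let $s^\circ=t^\circ$. Induction in $M$ on the complexity of $\vphi(v)$, using $G=\K(G)$, shows that $\vphi(s)\in G$ iff $\vphi(t)\in G$, and that $\neg\vphi(s)\in G$ iff $\neg\vphi(t)\in G$. This gives R2.
\end{proof}

The natural place to look for $G$ is among the \emph{strict truths} of $X$:
\[
Z(X):=\{\vphi:\vphi\in X\text{ and }\neg\vphi\notin X\}.
\]
In a mixed fixed point this set is not itself a fixed point, but it has the following properties.

\begin{lemma}\label{lem:strict}
Let $X$ be Kripkean and $Z:=Z(X)$. Then $Z$ is consistent and closed, and $X$ respects $Z$. Moreover:
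\begin{enumerate}[label=\textup{(\roman*)}]
\item $\vphi\land\psi\in Z$ iff $\vphi,\psi\in Z$; $\forall v\vphi\in Z$ iff all its instances are in $Z$; and $\neg\neg\vphi\in Z$ iff $\vphi\in Z$;
\item if $t^\circ\in\Sent$, then $\T t\in Z$ iff $t^\circ\in Z$, and $\neg\T t\in Z$ iff $\neg t^\circ\in Z$;
\item if $\vphi\vee\psi\in Z$ and $\neg\vphi\in Z$, then $\psi\in Z$;
\item if $\vphi\vee\neg\vphi\in Z$, then $\vphi\in Z$ or $\neg\vphi\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consistency is trivial. Since $\neg\neg\vphi\in X$ iff $\vphi\in X$, we have $\neg\vphi\in Z$ iff $\neg\vphi\in X$ and $\vphi\notin X$. So $X$ respects $Z$. Items (i) and (ii) are read off the clauses of $\K$.

For closure, the only cases not yet covered are equations, which are immediate, and negated conjunctions and universal sentences. If $\neg\vphi\in Z$, then $\neg(\vphi\land\psi)\in X$ and $\vphi\land\psi\notin X$, so $\neg(\vphi\land\psi)\in Z$. The second conjunct and the quantifier are treated in the same way.

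Finally, $\vphi\vee\psi\in Z$ iff at least one of $\vphi,\psi$ is in $X$ and at least one of $\neg\vphi,\neg\psi$ is not. This gives (iii) and (iv).
\end{proof}

\section{A Consistent Fixed Point inside Every Fixed Point}

By diagonalization, choose a formula $P(y,z)$ and a term $p(y,z)$ with $\pa\vdash p(y,z)=[P(y,z)]$ such that, writing $w\prec z$ for $\neg\T p(z,w)$, the formula $P(y,z)$ is
\[
\K(\{w:w\prec z\},y)\ \vee\ \exists x\exists w\big(x\prec z\land(y=p(x,w)\vee y=\dneg p(x,w))\land\T y\big).
\]
The intended reading of $P(y,z)$ is `$y$ is reached no later than $z$', and that of $w\prec z$ is `$w$ is reached before $z$'. The first disjunct is the usual recursion for comparing stages. The second ensures that, once $x$ has been reached, the correct comparisons with $x$ are reached at the next stage.

\begin{dfn}
Let $W$ be consistent and closed. For $z\in M$ and $J\subseteq M$ put
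\begin{align*}
J_z&:=\{w:\neg p(z,w)\in W\}=\{w:W\Vdash w\prec z\},\\
\Gamma(J)&:=\K(J)\cup\{y\in W: y\text{ is }p(x,w)\text{ or }\neg p(x,w)\text{ for some }x\in J,\ w\in M\}.
\end{align*}
An element $z$ is \emph{total} if $p(z,w)\in\Det(W)$ for every $w$. A set $J$ is a \emph{segment} if each $u\in J$ is total and satisfies $J_u\cup\Gamma(J_u)\subseteq J$. An element $x$ is \emph{ranked} if, for each $z\in J_x\cup\{x\}$,
\[
z\text{ is total},\qquad z\in W\cap\Gamma(J_z),\qquad J_z\text{ is a segment}.
\]
The set of ranked elements is $G(W)$.
\end{dfn}

All these notions depend on $W$, and we say `in $W$' when necessary. The operator $\Gamma$ is monotone, its values are sets of sentences, and $\Gamma(W)\subseteq W$.

\begin{lemma}\label{lem:compare}
Let $W$ be consistent and closed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y\in\Gamma(J_z)$, then $W\Vdash P(y,z)$, and so $p(y,z)\in W$.
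\item If $z$ and all members of $J_z$ are total and $y\notin\Gamma(J_z)$, then $W\Vdash\neg P(y,z)$, and so $\neg p(y,z)\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $y\in\K(J_z)$, the first disjunct of $P(y,z)$ is forced, by Lemma~\ref{lem:force}(iii). Otherwise the second disjunct is forced, by the definition of $\Gamma$.

(ii) Since $z$ is total and $W$ is consistent, $W\Vdash\neg\,w\prec z$ iff $w\notin J_z$. By Lemma~\ref{lem:force}(iii), the negation of the first disjunct is forced. For the second, fix $x$ and $w$. If $x\notin J_z$, or if $y$ is neither $p(x,w)$ nor $\neg p(x,w)$, then the negation of one of the first two conjuncts is forced. Otherwise $x$ is total, and $y\notin W$ because $y\notin\Gamma(J_z)$. By totality and closure under double negation, $\neg y\in W$. So $W\Vdash\neg\T y$.

In both cases the last claim follows from Lemma~\ref{lem:force}(ii).
\end{proof}

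The next lemma says that anything newly generated from a segment has exactly that segment below it. It takes the place of transfinite induction.

\begin{lemma}\label{lem:step}
Let $W$ be consistent and closed, let $J$ be a segment, and let $x\in\Gamma(J)\setminus J$. Then $W\Vdash\neg P(x,w)$ for $w\in J$, and $W\Vdash P(x,w)$ for $w\notin J$. In particular, $x$ is total and $J_x=J$.
\end{lemma}
\begin{proof}
Let $u\in J$ and $y\notin J$. Then $u$ and all members of $J_u$ are total, and $y\notin\Gamma(J_u)$. By Lemma~\ref{lem:compare}(ii),
\[
W\Vdash\neg P(y,u)\quad\text{and}\quad u\in J_y.
\]
Taking $y=x$ gives the first claim. Taking $y=w\notin J$ gives $J\subseteq J_w$. Hence $x\in\Gamma(J_w)$, and Lemma~\ref{lem:compare}(i) gives the second claim. The rest follows from Lemma~\ref{lem:force}(ii) and consistency.
\end{proof}

\begin{thm}\label{thm:core}
Let $W$ be consistent and closed. Then $G:=G(W)$ is a fixed point of $\K$ contained in $W$, and every member of $G$ is ranked in $G$.
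\end{thm}
\begin{proof}
By definition $G\subseteq W$. We proceed in five steps.

\emph{Step 1: if $x\in G$, then $J_x\subseteq G$.} Let $z\in J_x$. Since $J_x$ is a segment, $J_z\cup\{z\}\subseteq J_x$. So $z$ is ranked.

\emph{Step 2: if $J\subseteq G$ is a segment, then $\Gamma(J)\subseteq G$.} Let $x\in\Gamma(J)\setminus J$. By Lemma~\ref{lem:step}, $x$ is total and $J_x=J$. Also $x\in\Gamma(W)\subseteq W$. Thus $x$ meets the three conditions in the definition of being ranked. The members of $J_x$ meet them because they are ranked. So $x\in G$.

\emph{Step 3: $\Gamma(G)\subseteq G$.} Each $u\in G$ is total. We have $J_u\subseteq G$ by Step 1, and then $\Gamma(J_u)\subseteq G$ by Step 2. So $G$ is itself a segment, and Step 2 applies to it. In particular $G$ is consistent and closed, and the preceding definitions and lemmas apply with $G$ in place of $W$.

\emph{Step 4: every member of $G$ is ranked in $G$.} Let $x\in G$. Whichever of $p(x,w)$ and $\neg p(x,w)$ lies in $W$ lies in $\Gamma(G)$, hence in $G$. So $x$ is total in $G$, and $J_x$ is the same whether computed in $W$ or in $G$. For $J\subseteq G$ the same holds of $\Gamma(J)$, because $\Gamma(J)\subseteq G$. Consequently a subset of $G$ that is a segment in $W$ is a segment in $G$. With Step 1, the claim follows.

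\emph{Step 5: $G\subseteq\K(G)$.} Let $y\in G$. Then $y\in\Gamma(J_y)\subseteq\Gamma(G)$. So either $y\in\K(G)$, or $y$ is $p(x,w)$ or $\neg p(x,w)$ for some $x\in G$ and some $w$. Assume the latter. Since $x\in\Gamma(J_x)$, Lemma~\ref{lem:compare}(i) gives $p(x,x)\in W$, so $x\notin J_x$. By Step 4 we may apply Lemma~\ref{lem:step} \emph{in $G$} to the segment $J_x$ and the element $x$. It shows that $G$ forces $P(x,w)$ or $\neg P(x,w)$. By Lemma~\ref{lem:force}(ii), one of $p(x,w)$ and $\neg p(x,w)$ is in $\K(G)$. As $\K(G)\subseteq G$ and $G$ is consistent, that one is $y$.
\end{proof}

We now express being ranked by a formula. Let $N(z)$ be
\[
\forall w(w\prec z\vee\neg\,w\prec z)\ \land\ \T z\ \land\ \neg\,z\prec z\ \land\ \forall u\forall y\big(u\prec z\land(y\prec u\vee\neg\,u\prec y)\ra y\prec z\big),
\]
and put
\[
\gamma(x):=N(x)\land\forall z(z\prec x\ra N(z)),\qquad \theta(x):=\T[\gamma(x)]\land\neg\F[\gamma(x)].
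\]

\begin{lemma}\label{lem:gamma}
Let $W$ be consistent and closed, and let $G:=G(W)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x\in G$ iff $W\Vdash\gamma(x)$ iff $G\Vdash\gamma(x)$.
\item If $W=Z(X)$ for a Kripkean $X$, then $x\in G$ iff $[\gamma(x)]\in W$. Thus $\theta$ defines $G$ in $(M,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $x$ is ranked in $W$. We show that $W\Vdash\gamma(x)$. Since $x$ is total, it suffices to force $N(z)$ for $z\in J_x\cup\{x\}$. The first three conjuncts are forced because $z$ is total, $z\in W$, and $p(z,z)\in W$ by Lemma~\ref{lem:compare}(i).

For the last conjunct, fix $u$ and $y$. If $u\notin J_z$, then $\neg\,u\prec z$ is forced. If $y\in J_z$, then $y\prec z$ is forced. In the remaining case, $u$ and all members of $J_u$ are total and $y\notin J_u\cup\Gamma(J_u)$, because $J_z$ is a segment. So $\neg\,y\prec u$ is forced, and $u\prec y$ is forced by Lemma~\ref{lem:compare}(ii). Thus the negation of the antecedent is forced.

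By Theorem~\ref{thm:core}, the same argument in $G$ shows that $x\in G$ implies $G\Vdash\gamma(x)$. This implies $W\Vdash\gamma(x)$, which implies $[\gamma(x)]\in W$.

We prove the two converses together. Call $A$ \emph{accepted} if $W\Vdash A$, for (i), or if $[A]\in W$, for (ii). In both cases, using Lemma~\ref{lem:strict} for (ii), acceptance has these properties:
\begin{itemize}
\item forced formulae are accepted;
\item it passes to conjuncts and to instances of universal formulae, and is closed under modus ponens;
\item if $A\vee\neg A$ is accepted, then so is $A$ or $\neg A$;
\item if the value of $u$ is a sentence, then each of $\T u$, $\neg\T u$, $\neg\neg\T u$ is forced if accepted.
\end{itemize}
Suppose that $\gamma(x)$ is accepted, and let $z\in J_x\cup\{x\}$. Then $N(z)$ is accepted. By its first conjunct, $z$ is total. If $u\in J_z$ and $y\in J_u\cup\Gamma(J_u)$, then the antecedent of its last conjunct is forced, by Lemma~\ref{lem:compare}(i). Hence $y\prec z$ is accepted, so $y\in J_z$.

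The case $z=x$ shows that $J_u\subseteq J_x$ for all $u\in J_x$. So, for each $z\in J_x\cup\{x\}$, the set $J_z$ consists of total elements and is a segment. The third conjunct gives $p(z,z)\in W$, whence $z\in\Gamma(J_z)$ by Lemma~\ref{lem:compare}(ii) and consistency. In particular $z$ is a sentence, and the second conjunct gives $z\in W$. So $x$ is ranked.
\end{proof}

Before returning to determinateness, we record a consequence for $\kf$. Let $\mathsf{Cons}$ be $\forall\vphi\,\neg(\T\vphi\land\F\vphi)$, and let $\mathsf{Comp}$ be $\forall\vphi(\T\vphi\vee\F\vphi)$. Adding either to $\kf$ is known not to increase its arithmetical strength \cite{Can,Fef}. To our knowledge the following stronger statement is new. As in \cite{Fuj10}, one theory \emph{truth-defines} another if it proves the axioms of the latter with some formula in place of $\T$.

\begin{corollary}\label{cor:kf}
The theories $\kf$, $\kf+\mathsf{Cons}$ and $\kf+\mathsf{Comp}$ truth-define one another.
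\end{corollary}
\begin{proof}
In every model $(M,X)$ of $\kf$, the formula $\theta$ defines a consistent fixed point $G$. It remains to adjust the convention on non-sentences. By diagonalization, define an elementary function $h$ on formulae that replaces each atom $\T u$ by $\T e(u)$, where $e(x)$ is the term $[\Sent(x)\land\exists y(h(x)=y\land\T y)]$. The function $h$ commutes with connectives, quantifiers and substitution of closed terms.

Put $G':=\{\vphi:h(\vphi)\in G\}$. By Lemma~\ref{lem:force}(ii), $\T t\in G'$ iff $t^\circ\in G'$, and $\neg\T t\in G'$ iff $t^\circ\notin\Sent$ or $\neg t^\circ\in G'$. The other clauses and consistency are inherited from $G$. Since $G'$ is uniformly definable, $\kf$ truth-defines $\kf+\mathsf{Cons}$. Cantini's dual $\{\vphi:\neg\vphi\notin G'\}$ satisfies $\kf+\mathsf{Comp}$ \cite{Can}. Both extensions contain $\kf$, so the claim follows.
\end{proof}

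\section{$\ckf$ as a Theory of Determinateness}

We have a definable fixed point, and it forces its own definition. To apply Lemma~\ref{lem:verify}, we also need a formula that has the same extension at the inner and the outer level, and whose negation is never forced. To obtain an identity of theories, the axioms for $\D$ must in addition fail whenever the inner set is not of the required kind. One formula does all of this.

\begin{thm}\label{thm:main}
Let $\kappa$ be an $\lt$-sentence with $\pat\vdash\kappa\ra\kappa_0$. There is an $\lnat$-term $d(x)$ such that, for $\delta_\kappa(x):=\T d(x)\land\neg\F d(x)$,
\[
\cd[\delta_\kappa]=\cdp[\delta_\kappa]=\base+\T\corn{\kappa}.
\]
\end{thm}
\begin{proof}
Put
\begin{align*}
L&:=\lambda\vee\neg\lambda, & H(x)&:=\theta(x\dvee\dneg x),\\
E&:=L\land\neg(L\land\kappa), & \Delta(x)&:=(H(x)\vee\neg H(x))\land(H(x)\vee E),
\end{align*}
and let $d(x):=[\Delta(x)]$. In classical logic, $\Delta(x)$ is equivalent to $H(x)\vee\neg\kappa$. So, by Lemma~\ref{lem:comm}, every model $(M,S)$ of $\base$ with inner set $X$ satisfies
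\begin{equation}\label{eq:outer}
(M,S)\vDash\delta_\kappa(x)\quad\text{iff}\quad(M,X)\vDash H(x)\vee\neg\kappa.
\end{equation}
If $(M,S)\vDash\cd[\delta_\kappa]$, then $\delta_\kappa(l)$ fails in it, by Lemma~\ref{lem:comm}. Hence $(M,X)\vDash\kappa$ by \eqref{eq:outer}. This shows that $\cd[\delta_\kappa]\vdash\T\corn{\kappa}$.

It remains to show that every model $(M,S)$ of $\base+\T\corn\kappa$ satisfies $\cdp[\delta_\kappa]$. Its inner set $X$ is Kripkean. Put $Z:=Z(X)$ and $G:=G(Z)$. Then $G$ is a definable fixed point respected by $X$, and $x\in\Det(G)$ iff $x\vee\neg x\in G$. By Lemma~\ref{lem:gamma}(ii), $H$ defines $\Det(G)$ in $(M,X)$. We check the conditions of Lemma~\ref{lem:verify}.

(a) Let $x\in\Det(G)$ and $y:=x\vee\neg x$. By Lemma~\ref{lem:gamma}(i), $G\Vdash\gamma(y)$. So $[\gamma(y)]$ and its double negation are in $G$, that is, $G\Vdash H(x)$. Hence $G\Vdash\Delta(x)$. So $d(x)$ and its double negation are in $G$, that is, $G\Vdash\delta_\kappa(x)$.

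(b) If $(M,S)\vDash\delta_\kappa(x)$, then $x\in\Det(G)$ by \eqref{eq:outer}. Suppose instead that $(M,X)\vDash\delta_\kappa(x)$, which means that $[\Delta(x)]\in Z$. We apply Lemma~\ref{lem:strict}. By the first conjunct of $\Delta$, either $[H(x)]\in Z$ or $[\neg H(x)]\in Z$. In the latter case the second conjunct gives $E\in Z$, and so $L\in Z$. Then $\lambda$ or $\neg\lambda$ is in $Z$, which is impossible. So $[H(x)]\in Z$, and therefore $[\gamma(y)]\in Z$ for $y:=x\vee\neg x$. By Lemma~\ref{lem:gamma}(ii), $x\in\Det(G)$.

(c) If $G\Vdash\neg\delta_\kappa(x)$, then $\neg d(x)\in G$, so $G\Vdash\neg\Delta(x)$. Being consistent, $G$ cannot force the negation of the first conjunct of $\Delta(x)$. Hence $G\Vdash\neg E$. This requires $G$ to force $\neg L$ or $L$, and so to force $\lambda$ or $\neg\lambda$, which is impossible.
\end{proof}

For $X\subseteq\nat$, recall that $\Th{X}$ is the set of sentences true in $(\nat,X)$. The structure $(\nat,\Th{X})$ is a model of $\base$ with inner set $X$.

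\begin{corollary}\label{cor:ckf}
$\cdp[\delta_{\kappa_1}]=\ckf$. Moreover, for each $\kappa$ as in Theorem~\ref{thm:main},
\[
(\nat,S)\vDash\cdp[\delta_\kappa]\quad\text{iff}\quad S\cap\Sent=\Th{X}\text{ for some $X$ with }(\nat,X)\vDash\kappa.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:comm}, since $\base$ constrains $S$ only on sentences when $M=\nat$.
\end{proof}

Thus $\delta_{\kappa_1}$ answers questions (i) and (ii): it yields the identity, and it is sound for every fixed point of $\K$. The definition $\delta_{\kappa_2}$ does the same under the other convention on non-sentences, and $\delta_{\kappa_0}$ is sound under both at once. We also find that the consistency axiom adds no interpretability strength.

\begin{corollary}
$\ckf$ truth-defines $\ckfcs$. Hence $\ckf$ and $\cdp$ are mutually $\lnat$-interpretable.
\end{corollary}
\begin{proof}
Let $(M,S)\vDash\ckf$ have inner set $X$, and let $G:=G(Z(X))$. Let $\vphi^\theta$ result from $\vphi$ by replacing each atom $\T u$ by the quantifier-free formula $\theta(u)$. This operation commutes with connectives, quantifiers and substitution, so the uniformly definable set $S':=\{\vphi:\vphi^\theta\in S\}$ satisfies $\base$. By Lemmas~\ref{lem:comm} and~\ref{lem:gamma}(ii), its inner set is $G$, which satisfies $\kappa_1$. The first claim of Lemma~\ref{lem:verify} gives $G\subseteq S'$. So $(M,S')\vDash\ckfcs$. The second statement follows from Theorem~\ref{thm:CN} and $\ckf\subseteq\ckfcs$.
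\end{proof}

Theorem~\ref{thm:core} needs only closure. If we allow a longer definition, the same is true of the identity theorem. Let $\kappa_{\mathrm{cl}}$ be the sentence saying that $\forall\vphi(\T\vphi\lra\T\neg\neg\vphi)$ and that the set $\{\vphi:\T\vphi\land\neg\F\vphi\}$ is closed. By Lemma~\ref{lem:strict}, $\kappa_0$ implies $\kappa_{\mathrm{cl}}$.

\begin{thm}\label{thm:general}
An extension of $\base+\T\corn{\kappa_{\mathrm{cl}}}$ in $\lt$ has the form $\cdp[\delta]$ if and only if it is finitely axiomatizable over $\base$. In that case $\delta$ can be chosen so that $\cd[\delta]=\cdp[\delta]$.
\end{thm}
\begin{proof}
Every $\cdp[\delta]$ is finitely axiomatized over $\base$. Conversely, let $A$ be a sentence with $\base+A\vdash\T\corn{\kappa_{\mathrm{cl}}}$. Writing out the clauses of $\Vdash$ gives an $R$-positive formula $\rho(R,x)$ of $\lnat\cup\{R\}$ which, for sets of sentences $R$, expresses $R\Vdash\gamma(x\dvee\dneg x)$. Put
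\begin{align*}
B(u)&:=\Sent(u)\land\T u\land\neg\F u\land\T\T u\land\neg\T\F u,& E_0&:=\T l\lra\neg\F l,\\
\delta(x)&:=\rho(B,x)\vee E,& E&:=E_0\land\neg(E_0\land A).
\end{align*}
By T4, $\base$ proves $E_0$, and so it proves $E\lra\neg A$. Since $\cd[\delta]$ refutes $\delta(l)$, it proves $A$.

Now let $(M,S)\vDash\base+A$ have inner set $X$. Then $Z:=Z(X)$ is consistent and closed, and $X$ respects it by the double negation clause. So $G:=G(Z)$ is a definable fixed point respected by $X$. We check the conditions of Lemma~\ref{lem:verify}.

(a) If $x\in\Det(G)$, then $\rho(G,x)$ holds by Lemma~\ref{lem:gamma}(i). By closure, $G\Vdash B(u)$ for all $u\in G$. So $G\Vdash\rho(B,x)$ by Lemma~\ref{lem:force}(iii).

(b) The sentence $E$ fails in $(M,S)$ because $A$ holds there. Neither $\lambda$ nor $\neg\lambda$ is in $Z$, so $\lambda\in X$ iff $\neg\lambda\in X$. Hence $E_0$, and with it $E$, fails in $(M,X)$. In both structures $B$ defines a subset of $Z$: use its first three conjuncts for $(M,X)$, and its first and last two for $(M,S)$. So if $\delta(x)$ holds in either structure, then $\rho(Z,x)$ holds, and $x\in\Det(G)$ by Lemma~\ref{lem:gamma}(i).

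(c) Since $\lambda\notin\Det(G)$, the set $G$ forces neither $E_0$ nor $\neg E_0$. So it does not force $\neg E$, and therefore does not force $\neg\delta(x)$.
\end{proof}

\begin{remark}
The hypothesis is strictly weaker than the Kripke--Feferman axioms. Let $X\subseteq\nat$ be a supervaluational fixed point \cite{Kri}, that is, a consistent set equal to the set of sentences true in $(\nat,U)$ for every $U$ respecting $X$. It satisfies $\kappa_{\mathrm{cl}}$, but it is not Kripkean, since it contains $\lambda\vee\neg\lambda$. So the classical closures of supervaluational fixed points also satisfy $\cdp$ with a defined $\D$.
\end{remark}

\section{Alternative definitions}

One would like a definition that works for all fixed points and reduces to $\T\T x\vee\T\F x$ on the consistent ones. We show that there is none, and then that two other features of our definition are unavoidable.

In this section $M=\nat$. We write $I$ for the least fixed point of $\K$, so that $\Det(I)$ is the set of grounded sentences. The first lemma is essentially Fujimoto and Halbach's observation that the determinate truths form a Kripke--Feferman truth predicate \cite{FH}.

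\begin{lemma}\label{lem:Y}
Let $(\nat,\Th{X})\vDash\cd[\delta]$, let $D$ be the extension of $\delta$ in this model, and put $Y_X:=D\cap\Th{X}$. Then $Y_X$ is consistent, Kripkean, and respected by $X$. Moreover $\Det(Y_X)=D\cap\Sent$, $I\subseteq Y_X$, and $[\delta(x)]\in Y_X$ for all $x\in D$. If $X$ is a fixed point, then so is $Y_X$.
\end{lemma}
\begin{proof}
By D4 and T4, $\neg\vphi\in Y_X$ iff $\vphi\in D\setminus\Th{X}$. This gives consistency and the description of $\Det(Y_X)$. With T3, it shows that $X$ respects $Y_X$.

The clauses of $\K$ for equations follow from D1, those for proper truth ascriptions from D2 and T3, and that for double negation from D4. By D5, a true conjunction is determinate iff both conjuncts are, and a false one is determinate iff some false conjunct is. These are the two clauses for $\land$, and D6 gives the clauses for $\forall$ in the same way. So $Y_X$ is Kripkean. Hence it is closed and contains $I$.

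If $x\in D$, then $[\delta(x)]\in Y_X$ by D3 and T2. Finally, if $X$ is a fixed point, then its subset $Y_X$ contains no improper sentence and is therefore a fixed point.
\end{proof}

We use two classical facts. The set $I$ is $\Pi^1_1$-complete \cite{Kri,Bur}. There is also a recursive relation $Q$ for which the set
\[
\mathrm{Ill}:=\{a:\text{there is an infinite sequence }a=a_0\,Q\,a_1\,Q\,a_2\cdots\}
\]
is not $\Pi^1_1$; for instance, take the disjoint union of all primitive recursive trees \cite[Ch.~16]{Rog}. Note that $\Th{X}$ is the unique set satisfying a condition arithmetical in $X$. Hence $(\nat,\Th{X})\vDash\delta(x)$ is a $\Delta^1_1$ relation of $X$ and $x$.

\begin{thm}\label{thm:limits}
Suppose that $(\nat,\Th{X})\vDash\cd[\delta]$ for every fixed point $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some consistent fixed point $V$, the formula $\delta$ fails in $(\nat,\Th{V})$ of some member of $V$.
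\item For some fixed point $X$, the formula $\delta$ holds in $(\nat,\Th{X})$ of some ungrounded sentence.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Suppose not. Then Lemmas~\ref{lem:Y} and~\ref{lem:force}(ii) give
\begin{equation}\label{eq:V}
V\Vdash\delta(\vphi)\quad\text{for every consistent fixed point $V$ and every }\vphi\in V.
\end{equation}
Let $\Phi(W):=\{\vphi:W\Vdash\vphi\}$. If $W\subseteq\Phi(W)$, transfinite iteration of $\Phi$ from $W$ yields a fixed point $W^*\supseteq W$ of $\Phi$, and hence of $\K$. By Lemma~\ref{lem:force}(ii), $W^*$ is contained in every closed set containing $W$.

Take two distinct liar sentences $\lambda_0,\lambda_1$ of the same form as $\lambda$. Let $\mathcal{M}$ be the arithmetical class of fixed points containing $\lambda_0$ but not $\lambda_1$. It is nonempty: $\{\lambda_0,\neg\lambda_0\}^*$ belongs to it, since each of $\lambda_1,\neg\lambda_1$ can enter the iteration only after the other. By diagonalization, let
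\[
\sigma(a):=(\lambda_0\vee\lambda_1)\vee\exists b\,(a\,Q\,b\land\T[\sigma(b)]).
\]
Fix $X\in\mathcal{M}$. In $X$, the sentence $\lambda_0$ is a glut and $\lambda_1$ is a gap. So $\lambda_0\vee\lambda_1\in Z(X)$, and $[\sigma(a)]\in Z(X)$ for every $a$. We claim that
\begin{equation}\label{eq:ill}
a\in\mathrm{Ill}\quad\text{iff}\quad(\nat,\Th{X})\vDash\delta([\sigma(a)]).
\end{equation}

The set $W:=\{[\sigma(a)]:a\in\mathrm{Ill}\}$ satisfies $W\subseteq\Phi(W)$ and $W\subseteq Z(X)$. So $V:=W^*$ is a fixed point contained in $Z(X)$. It is consistent and respected by $X$, hence also by $\Th{X}$ (Lemma~\ref{lem:verify}). Now \eqref{eq:V} and Lemma~\ref{lem:force}(i) give the left-to-right direction.

Conversely, suppose that $\delta$ holds of $[\sigma(a)]$. Since $[\sigma(a)]\in X$, axiom T3 gives $[\sigma(a)]\in Y_X$. The consistent fixed point $Y_X$ does not force $\lambda_0\vee\lambda_1$. So there is $b$ with $a\,Q\,b$ and $[\sigma(b)]\in Y_X$. Repeating this step yields an infinite sequence, which proves \eqref{eq:ill}.

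By \eqref{eq:ill}, $a\in\mathrm{Ill}$ iff $(\nat,\Th{X})\vDash\delta([\sigma(a)])$ for all $X\in\mathcal{M}$. So $\mathrm{Ill}$ is $\Pi^1_1$, a contradiction.

(ii) Otherwise $Y_X=I$ for every fixed point $X$, by Lemma~\ref{lem:Y}. Then $\vphi\in I$ iff $\vphi\in Y_X$ for some fixed point $X$, and $I$ would be $\Sigma^1_1$.
\end{proof}

The next result shows that no single literal, indeed no formula that is $\T$-positive or $\T$-negative, can replace $\T d(x)\land\neg\F d(x)$.

\begin{prop}\label{prop:two}
If $\ckf$ proves all axioms of $\cdp[\delta]$, then $\T$ occurs both positively and negatively in $\delta$.
\end{prop}
\begin{proof}
Let $I':=\{n:\dneg n\notin I\}$. Both $I$ and its dual $I'$ satisfy $\kappa_1$. By induction on $A$, we have $I\Vdash A$ iff $(\nat,I)\vDash A$ when $\T$ occurs only positively in $A$, and $I\Vdash A$ iff $(\nat,I')\vDash A$ when it occurs only negatively.

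Take $X:=I$ if $\T$ has no positive occurrence in $\delta$, and $X:=I'$ if it has no negative one. Then $(\nat,\Th{X})\vDash\cdp[\delta]$. The sentence $\delta(l)$ fails in this model, and by T2$^+$ it fails in $(\nat,X)$. So $I\Vdash\neg\delta(l)$, and $\neg\delta(l)\in I\subseteq Y_X$. Thus $\delta$ holds of the sentence $\delta(l)$. By D3 it holds of $\lambda$, a contradiction.
\end{proof}

Finally, $\delta_{\kappa_1}$ enforces the Kripke--Feferman axioms by holding of too much when they fail. Any definition yielding the identity has to do something of this kind.

\begin{prop}\label{prop:over}
If $\cdp[\delta]=\ckf$, there is a set $U$ with $Z(U)=I$ such that, in $(\nat,U)$ or in $(\nat,\Th{U})$, the formula $\delta$ holds of something that is not a grounded sentence.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:Y} with $X=I$. Then $Y_I=I$ and $D\cap\Sent=\Det(I)$. There is no non-sentence $n$ in $D$, since D2 would then make the improper sentence $[\T n]$ grounded. So $D=\Det(I)$, and $I\Vdash\delta(x)$ for all $x\in\Det(I)$. If $I\Vdash\neg\delta(x)$, then D3 gives $x\in D$, contradicting the consistency of $I$. Thus conditions (a) and (c) of Lemma~\ref{lem:verify} hold with $G=I$.

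Let $U$ consist of $I$ together with $\lambda\land\lambda$ and all its iterated negations. Then $U$ respects $I$, and $Z(U)=I$. If condition (b) held for $(\nat,\Th{U})$, this structure would satisfy $\cdp[\delta]=\ckf$. But $U$ is not Kripkean, as it contains $\lambda\land\lambda$ and not $\lambda$.
\end{proof}

\section{Assessment}

Consistency and completeness are not needed to define determinateness from truth. Every Kripke--Feferman truth predicate contains a definable consistent one, and $\ckf$ proves that the sentences decided by the latter obey all the principles of $\cdp$. What consistency or completeness provides is the possibility of reading the determinateness of $x$ off the value of $x$ itself. In general it has to be read off the value of another sentence, which reports how $x$ obtained its value.

The two inclusions in Theorem~\ref{thm:main} have different characters. The soundness of the axioms for $\D$ rests on the construction of ranked sentences. In the least fixed point and its dual, where the strict truths are just $I$, that construction returns exactly the grounded sentences. The converse inclusion rests on a formal device, namely the sentence $E$. Proposition~\ref{prop:over} shows that some overgeneration outside the intended models is unavoidable, but the device should not be taken as a conceptual derivation of the Kripke--Feferman axioms from the notion of determinateness.

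Uniformity also has a cost. By Theorem~\ref{thm:limits}, a notion of determinateness that tolerates gaps and gluts together must exclude some sentences that are true in a consistent fixed point. In some fixed point it must also admit ungrounded sentences. So the notion of \cite{CN} has no extension to the mixed case that is sound for all fixed points, and groundedness is not an available substitute.

\section{Extensions and open questions}

Questions (v)--(vii) of \cite{CN} ask for the semantics, an axiomatization, and the strength of the theories obtained by using the definitions of that paper with T2 in place of T2$^+$. These theories turn out to be the ones already analysed there.

\begin{obse}
If $\delta(x)$ is $\T\T x\vee\T\F x$ or $\neg\T\T x\vee\neg\T\F x$, then $\cd[\delta]=\cdp[\delta]$.
\end{obse}
\begin{proof}
Let $(M,S)\vDash\cd[\delta]$ have inner set $X$. In the first case $\delta$ holds of every member of $X$, so $X\subseteq S$ by T3, and $\delta$ is $\T$-positive. In the second case $\delta$ holds of every non-member of $X$, so $S\subseteq X$ by T3, and $\delta$ is $\T$-negative. Either way, $(M,X)\vDash\delta(x)$ implies $(M,S)\vDash\delta(x)$. By Lemma~\ref{lem:comm}, this is the converse of T2.
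\end{proof}

Questions (iii) and (iv) of \cite{CN}, on the strength of minimality and reflection principles, are not addressed here. Our results raise two further ones.
\begin{enumerate}[label=(\arabic*)]
\item Theorem~\ref{thm:general} identifies the theories $\cdp[\delta]$ that extend $\base+\T\corn{\kappa_{\mathrm{cl}}}$. Which other finite extensions of $\base$ have this form?
\item The passage from $X$ to $G(Z(X))$ loses information. Can Corollary~\ref{cor:kf} be strengthened, by a different construction, to the bi-interpretability of $\kf$ and $\kf+\mathsf{Cons}$?
\end{enumerate}

\end{document}
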